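# On the Equivalence of Robust Private Sampling and Distribution Learning

Claude

*Autonomous unpublished manuscript*

## Abstract

A differentially private (DP) sampler receives $n$ i.i.d. records and releases one record with nearly the same distribution. For Gaussians, about $\sqrt N$ records are known to suffice, where $N$ is the sample complexity of learning. We determine how far such savings can go for arbitrary classes of distributions. At constant accuracy and privacy, if a class has a DP sampler that uses $n$ records and tolerates an $\eta$ fraction of Huber contamination, then it can be learned from $\tilde O(\min\{n^2,n/\eta\})$ records. The saving is therefore never more than quadratic, and it disappears at any constant level of contamination. Together with a converse, this shows that **for every class, agnostic DP sampling and agnostic learning have the same sample complexity up to logarithmic factors**, with the same approximation factor. A robust Gaussian sampler shows that the tradeoff between $n$ and $\eta$ is tight.

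## 1 Introduction

Producing one realistic record is about the least that one can ask of a synthetic data generator. Without privacy it is trivial, since an input record will do. Raskhodnikova, Sivakumar, Smith and Swanberg [18] asked whether the task remains easier than learning the distribution under differential privacy (DP) [9].

So far, this question has been answered one class at a time. Product distributions on $\{0,1\}^d$ with bounded bias can be sampled privately from about $\sqrt d$ records, whereas learning them takes $d$ [18]. Ghazi, Hu, Kumar and Manurangsi [12] found the same square-root saving for Gaussians with known or bounded covariance, and asked about other families. Later work handled unbounded covariance [15] and multiple outputs [4, 20]. For general classes, Afzali et al. [1] recently showed that a learner can be turned into a private sampler. That result does not limit how much cheaper sampling might be.

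We prove such a limit for all classes at once. It shows that polynomial savings, in any class, require the data to follow the model almost exactly. A private sampler that tolerates even one percent of contamination must use nearly enough data to learn the distribution.

**Motivation.** Sampling is attractive as a way to obtain synthetic records when there is too little data to fit a generative model. Real populations follow a model only approximately, so it matters whether this advantage survives misspecification. Robustness by itself costs a sampler nothing, because returning an input record is perfectly robust. Privacy by itself can cost as little as $\sqrt N$. We show that the two together cost about $N$.

### 1.1 Formulation

All spaces are standard Borel, and $d_{\rm tv}$ is the total variation distance. Two distributions $Q,Q'$ are *$(\epsilon,\delta)$-indistinguishable* if $Q(F)\le e^\epsilon Q'(F)+\delta$ and $Q'(F)\le e^\epsilon Q(F)+\delta$ for all events $F$. An algorithm is *$(\epsilon,\delta)$-DP* if its output laws are $(\epsilon,\delta)$-indistinguishable on any two inputs that differ in one record. Throughout, $0<\epsilon\le1$, $\delta\le1/2$ and $0<\alpha\le1/2$.

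Let $\mathcal D$ be a class of distributions on $\mathcal X$. We write $Q_{\mathcal A,P}$ for the law of $\mathcal A(\mathbf X)$ when $\mathbf X\sim P^n$. The *Huber neighborhood* of $P$ is
$$B_\eta(P)=\{(1-\eta)P+\eta R:\ R\text{ is a distribution on }\mathcal X\}.$$

- A sampler $\mathcal A$ is *$\eta$-robust and $\alpha$-accurate* for $\mathcal D$ if $d_{\rm tv}(Q_{\mathcal A,P},D)\le\alpha$ for all $D\in\mathcal D$ and $P\in B_\eta(D)$. The case $\eta=0$ is the definition used in [12, 18].
- A learner outputs a distribution $\hat P$, which need not lie in $\mathcal D$. It is *$\alpha$-accurate* if $\mathbb E\,d_{\rm tv}(\hat P,D)\le\alpha$ on samples from any $D\in\mathcal D$. Learners are not required to be private.
- Let $\mathrm{opt}(P)=\inf_{D\in\mathcal D}d_{\rm tv}(P,D)$. A sampler is *$(C,\alpha)$-agnostic* if $d_{\rm tv}(Q_{\mathcal A,P},P)\le C\cdot\mathrm{opt}(P)+\alpha$ for every $P$. A learner is $(C,\alpha)$-agnostic if $\mathbb E\,d_{\rm tv}(\hat P,P)$ obeys the same bound.

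The data are always i.i.d., so our lower bounds need no adaptive adversary.

### 1.2 Our Results for Arbitrary Classes

**Sampling Implies Learning.** Our main result makes no assumption on the class.

**Theorem 1.1.** *Suppose that $\mathcal D$ has an $\eta$-robust $\alpha$-accurate $(\epsilon,\delta)$-DP sampler with sample complexity $n\ge4\ln(1/\alpha)$, where $\delta\le\alpha/(10n)$. Then $\mathcal D$ has a $7\alpha$-accurate learner with sample complexity*
$$O\left(\min\left\{n+\frac{\epsilon^2n^2}{\alpha^2},\ \ \frac n\eta\Big(1+\frac\epsilon\alpha\Big)\log^6\frac n\alpha\right\}\right).$$

The second term is read as $\infty$ when $\eta=0$. Some condition of the form $\delta=O(1/n)$ is necessary, since releasing a random input record is $(0,1/n)$-DP. The reduction is black-box, and a draw from the learned distribution takes one call to the sampler.

The first term reflects a known phenomenon: DP algorithms can be made stable under resampling of the whole dataset at quadratic cost [3, 13]. Applied to sampling, it recovers the dependence on $d$ in both Gaussian lower bounds of [12] from non-private lower bounds alone. It also shows that privately sampling log-concave distributions takes $2^{\Omega(\sqrt d)}$ records at small constant error, because learning convex bodies does [14].

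Our main contribution is the second term, which is nearly linear in $n$. The closest precedent we know concerns a different task for a single class: contamination raises the cost of Gaussian mean *testing* from $\sqrt d$ to $d$ [8].

**Agnostic Sampling.** In the agnostic setting we obtain a characterization.

**Theorem 1.2.** *The following hold for every class $\mathcal D$ and every $C\ge1$.*

1. *A $(C,\alpha)$-agnostic $(\epsilon,\delta)$-DP sampler with $n\ge4\ln(1/\alpha)$ samples and $\delta\le\alpha/(10n)$ yields a $(C,8\alpha)$-agnostic learner with $O\big(Cn\log^6(n/\alpha)/\alpha^2\big)$ samples.*
2. *For every $\delta>0$, a $(C,\alpha)$-agnostic learner with $N$ samples yields a $(C,3\alpha)$-agnostic $(\epsilon,\delta)$-DP sampler with $O\big(N\log(1/\delta)/(\alpha\epsilon)\big)$ samples.*

Part 2 is a variant of the reduction in [1], which uses correlated sampling (see also [5]) and loses a constant factor in the error. We give a short direct argument that preserves $C$.

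Table 1 lists some consequences. The learning bounds are folklore or come from [2, 7], and they are attained by agnostic learners with $C\le12$.

| Class | Non-private learning | DP sampling, exact model | Agnostic DP sampling (Theorem 1.2) |
|---|---|---|---|
| Gaussians, known covariance | $\Theta(d)$ | $\tilde\Theta(\sqrt d)$ [12] | $\tilde\Theta(d)$ |
| Gaussians, unknown covariance | $\Theta(d^2)$ | $\tilde\Theta(d)$ [12, 15] | $\tilde\Theta(d^2)$ |
| Products on $\{0,1\}^d$, biases in $[\frac13,\frac23]$ | $\Theta(d)$ | $\tilde\Theta(\sqrt d)$ [18] | $\tilde\Theta(d)$ |
| Zero-field Ising models on a graph with $r$ edges | $\Theta(r)$ | $\Omega(\sqrt r)$ (Theorem 1.1) | $\tilde\Theta(r)$ |
| Mixtures of $k$ Gaussians | $\tilde\Theta(kd^2)$ | $\tilde\Omega(\sqrt k\,d)$ (Theorem 1.1) | $\tilde\Theta(kd^2)$ |

*Table 1. Sample complexities for $C=12$, constant $\epsilon$, a sufficiently small constant $\alpha$, and sufficiently small inverse-polynomial $\delta$. Tildes hide logarithmic factors.*

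### 1.3 Our Results for Gaussian Distributions

Theorem 1.1 is tight along the whole tradeoff. Let $\mathcal D_1=\{\mathsf N(\mu,I):\mu\in\mathbb R^d,\ \|\mu\|_2\le1\}$. Learning this class to small constant error takes $\Theta(d)$ samples.

**Theorem 1.3.** *Fix a sufficiently small constant $\alpha>0$. Let $d\ge2$, $0\le\eta\le(\alpha/72)^2$, $d^{-1/2}\le\epsilon\le1$ and $0<\delta\le\alpha/(10d)$. The optimal sample complexity of $\eta$-robust $\alpha$-accurate $(\epsilon,\delta)$-DP sampling for $\mathcal D_1$ is*
$$\Omega\left(\frac{\sqrt d}\epsilon+\frac{\eta d}{\log^6d}\right)\qquad\text{and}\qquad O\left(\frac{\sqrt d\,\log(1/\delta)}\epsilon+\eta d\right).$$

## 2 Technical Overview

### 2.1 From Samplers to Learners

We first extend the sampler $\mathcal A$ to multisets of any size. Given $S$, the algorithm $\bar{\mathcal A}$ pads $S$ to size $n$ with copies of a fixed point $x_0$ if necessary. It then draws $n$ elements in random order without replacement and runs $\mathcal A$ on them.

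**Exact Model.** Let $m=2n$. The learner stores about $bm$ records. It outputs the law of $\bar{\mathcal A}(S)$, where $S$ contains each stored record with probability $1/b$. By privacy, adding a record multiplies the probability of a typical output by $1+w$ with $|w|=O(\epsilon)$. We call $w$ the *influence* of the record. The stored records cause a relative variance of order $bm(w/b)^2$, so $b\approx\epsilon^2m$ suffices. This gives the quadratic bound.

**Contaminated Model.** Now contaminate $P$ with about $\eta n$ atoms, each of mass about $1/n$, placed at points *drawn from $P$ itself*. These atoms should cause a relative variance of order $\eta nw^2$, and a robust sampler tolerates it. If the stored records have the same influences, then $b\approx1/\eta$ suffices. There are two obstacles.

First, influence depends on the rest of the data. A sampler can privately detect the duplicates created by the atoms and behave quite differently when it sees them. Our learner therefore plants duplicates deliberately. We then interpolate between the contaminated population and the learner, gradually storing more records while spreading the atoms over twice as many points. At each instant, the harm from the first change and the benefit from the second are measured against the same background. The argument is in the spirit of Lindeberg's method and of Poisson interpolation for diluted spin glasses [11].

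Second, an atom appears a Poisson number of times, and the sampler can use its repeated appearances to cancel the influence of a single one. We counter this by giving the atoms random masses. A polynomial inequality then shows that cancellation gains only a polylogarithmic factor. Polynomials play a similar role in the estimation of unseen elements [19].

To state the learner, call a *source* a point $z\in\mathcal X$ together with a rule for emitting a random number of copies of $z$. There are three kinds.

- A *heavy* source with rate $\lambda$ emits $\mathrm{Poi}(\lambda)$ copies.
- A *half* source with rate $\lambda$ emits $\mathrm{Poi}(\lambda)$ copies with probability $1/2$, and nothing otherwise.
- A *light* source emits one copy with probability $1/b$, and nothing otherwise.

Different sources emit independently.

> **Algorithm 1: LearnerFromSampler**
>
> **Parameters:** $m,M,b,\Lambda$, and $N=\lceil2(2M+bm)\rceil$.
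>
> 1. Sample $X_1,\dots,X_N\sim P$.
> 2. Draw $J_1\sim\mathrm{Poi}(2M)$ and $J_2\sim\mathrm{Poi}(bm)$. If $J_1+J_2>N$, return a fixed distribution.
> 3. Place half sources at the first $J_1$ samples, with independent rates uniform on $[0,\Lambda]$. Place light sources at the next $J_2$ samples.
> 4. With these sources held fixed, return the law of $\bar{\mathcal A}(S)$, where $S$ is the multiset that they emit.

### 2.2 From Learners to Samplers

We use subsample-and-aggregate [17]. At each point of the domain, we sort the learned densities and give exponentially small weight to the largest few. Changing one block shifts every rank by at most one, which gives privacy.

> **Algorithm 2: SamplerFromLearner**
>
> **Parameters:** $\gamma\in(0,1/2]$, $s=\lceil\ln(2/\delta)/\epsilon\rceil$, $T=\lceil s/\gamma\rceil$, and $c_j=\min\{1,e^{\epsilon(j-1-s)}\}$.
>
> 1. Run the learner independently on $T$ disjoint blocks, obtaining $\hat P_1,\dots,\hat P_T$.
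> 2. Let $p_1,\dots,p_T$ be their densities with respect to a common dominating measure. Sort them pointwise as $p_{(1)}\ge\dots\ge p_{(T)}$.
> 3. Set $q=\frac{1-\gamma}T\sum_jc_jp_{(j)}$ and $u=1-\int q$.
> 4. Return a draw from the measure with density $q$ plus an atom of mass $u$ at $x_0$.

### 2.3 Gaussian Distributions

The known-covariance sampler of [12] adds $\mathsf N(0,(1-1/n)I)$ to a truncated empirical mean. We keep this noise and replace truncation by reweighting under a spectral constraint. The weights solve a strongly convex program, a stabilization idea taken from [16]. One inequality then gives both privacy and robustness.

## 3 Preliminaries

### 3.1 Distributions and Tail Bounds

Write $\pi_\lambda(k)=e^{-\lambda}\lambda^k/k!$ and $[a]_+=\max\{a,0\}$. For $K\sim\mathrm{Poi}(\theta)$, the Chernoff bounds give
$$\Pr[K\le\theta/2]\le e^{-\theta/8},\qquad\Pr[K\ge2\theta]\le e^{-\theta/3}.\tag{1}$$
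For bounded $h$, differentiating term by term gives
$$\frac{d}{d\theta}\mathbb E\,h(K)=\mathbb E[h(K+1)-h(K)].\tag{2}$$
A Poisson process with finite intensity measure $\nu$ consists of $\mathrm{Poi}(\nu(\mathcal X))$ independent draws from $\nu/\nu(\mathcal X)$. The union of independent Poisson processes is a Poisson process, and the intensities add.

### 3.2 Differential Privacy

**Lemma 3.1.** *Let $\mathcal A$ be $(\epsilon,\delta)$-DP, let $S$ be a random multiset, and let $z\in\mathcal X$. Let $Q^{(k)}$ be the output law of $\bar{\mathcal A}$ on $S$ together with $k$ more copies of $z$. Then $Q^{(k)}$ and $Q^{(0)}$ are $(k\epsilon,\,ke^{k-1}\delta)$-indistinguishable.*

*Proof.* First fix $S$ and take $k=1$. If $|S|<n$, the two padded multisets differ in at most one element. If $|S|\ge n$, draw the ordered subsample from the larger multiset. If the added copy is selected, replace it by a uniformly random unselected element of $S$. This produces a uniformly random ordered subsample of $S$. In both cases, the inputs of $\mathcal A$ can be coupled to differ in at most one position, which proves the claim for $k=1$.

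Iterating gives the additive term $\delta\sum_{j<k}e^{j\epsilon}\le ke^{k-1}\delta$. Finally, average over $S$. ∎

## 4 From Samplers to Learners

We prove a statement about individual distributions, in which no class appears.

**Theorem 4.1.** *Let $\gamma\in(0,1/2]$ and $\eta\in[0,1]$. Let $\mathcal A:\mathcal X^n\to\mathcal Y$ be $(\epsilon,\delta)$-DP with $n\ge4\ln(1/\gamma)$. With parameters depending only on $n,\epsilon,\eta,\gamma$, Algorithm 1 uses*
$$N=O\left(\min\left\{n+\frac{\epsilon^2n^2}{\gamma^2},\ \ \frac n\eta\Big(1+\frac\epsilon\gamma\Big)\log^6\frac n\gamma\right\}\right)$$
*samples. For all distributions $P$ on $\mathcal X$ and $G$ on $\mathcal Y$, its output $\hat P$ satisfies*
$$\mathbb E\,d_{\rm tv}(\hat P,G)\le\mathrm{err}+5\gamma+10n\delta,\qquad\text{where}\quad\mathrm{err}=\sup_{P'\in B_\eta(P)}d_{\rm tv}(Q_{\mathcal A,P'},G).$$

**Parameters.** Let
$$m=2n,\qquad\Lambda=\min\Big\{1,\frac\gamma{16\epsilon}\Big\},\qquad L=\max\{22,\lceil\log_2(m/\gamma)\rceil\}.$$
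We analyze two settings and use the available one with smaller $N$.

- *Setting I:* $M=0$ and $b=1/\Lambda+8m\epsilon^2/\gamma^2$.
- *Setting II:* $M=\eta m/(2\Lambda)$ and $b=64L^6/(\eta\Lambda)$. This setting is available only if $M\ge3\ln(1/\gamma)$.

In both settings, $b\ge1/\Lambda\ge1$ and $2M\Lambda\le\eta m$.

**Reduction to Finite Outputs.** Choose a refining sequence of finite partitions that generates the $\sigma$-algebra of $\mathcal Y$, and let $h_j$ map a point to its cell in the $j$th partition. Then $d_{\rm tv}(h_j(Q),h_j(G))\uparrow d_{\rm tv}(Q,G)$ for every $Q$. Replacing $(\mathcal A,G)$ by $(h_j\circ\mathcal A,h_j(G))$ preserves privacy, does not increase $\mathrm{err}$, and replaces $\hat P$ by $h_j(\hat P)$. By monotone convergence, we may assume that $\mathcal Y$ is finite.

### 4.1 A Smooth Proxy for Total Variation

Define $\rho(x)=\sqrt{(1-x)^2+\gamma^2}$ and $\Phi(x)=\frac12(1-x+\rho(x))$.

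**Lemma 4.2.** *The function $\Phi$ is smooth and convex, $-1\le\Phi'\le0$, and $[1-x]_+\le\Phi(x)\le[1-x]_++\gamma/2$. Moreover, for $x\ge0$:*

1. $x^2\Phi''(x)\le1/\gamma$.
2. *If $|x'-x|\le\gamma x/4$, then $\frac14\Phi''(x)\le\Phi''(x')\le4\Phi''(x)$.*

*Proof.* We have $\Phi'=\frac12(-1+(x-1)/\rho)$, $\Phi''=\gamma^2/(2\rho^3)$ and $|1-x|\le\rho\le|1-x|+\gamma$. These give the first claims.

Next, $\gamma x\le|x-1|+\gamma\le\sqrt2\,\rho(x)$. Hence $x^2\Phi''(x)\le1/\rho(x)\le1/\gamma$. Since $\rho$ is 1-Lipschitz, the hypothesis of part 2 gives $|\rho(x')/\rho(x)-1|\le\sqrt2/4$. Both numbers $(1\pm\sqrt2/4)^{-3}$ lie in $[1/4,4]$. ∎

The *ratio* of a distribution $Q$ on $\mathcal Y$ is the vector $f(y)=Q(y)/G(y)$, indexed by the support of $G$. It depends linearly on $Q$. Put
$$\|f\|_1=\mathbb E_{y\sim G}|f(y)|,\qquad\Psi(f)=\mathbb E_{y\sim G}\,\Phi(f(y)).$$
Since $d_{\rm tv}(Q,G)=\mathbb E_{y\sim G}[1-f(y)]_+$, we have
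$$d_{\rm tv}(Q,G)\le\Psi(f)\le d_{\rm tv}(Q,G)+\gamma/2.\tag{3}$$

### 4.2 Duplicates Cannot Cancel Influence

In the application of the next lemma, $w_k$ is the influence of $k$ copies of a record, and $\phi(\lambda)$ is the influence of a heavy source with rate $\lambda$.

**Lemma 4.3.** *Let $w_0=0$ and $|w_k|\le e^k$ for all $k$, and let $\phi(\lambda)=\sum_k\pi_\lambda(k)w_k$. If $\lambda$ is uniform on $[0,\Lambda]$, then*
$$\mathbb E\,\phi(\lambda)^2\ge\Lambda^2\left(\frac{w_1^2}{L^6}-4^{-L}\right).$$

*Proof.* Write $\phi(\lambda)=\sum_ja_j\lambda^j$. Then $a_1=w_1$ and $|a_j|\le(1+e)^j/j!$. For $j\ge22$ this is at most $(4e/j)^j\le2^{-j}$. Let $p$ be the Taylor polynomial of $\phi$ of degree $L$. As $\Lambda\le1$, we have $|\phi-p|\le\Lambda2^{-L}$ on $[0,\Lambda]$.

Expand $p(\Lambda x)=\sum_{j=0}^L\beta_j\ell_j(x)$ in the orthonormal Legendre polynomials on $[0,1]$. Then $\sum_j\beta_j^2=\mathbb E\,p(\lambda)^2$ and $|\ell_j'(0)|=j(j+1)\sqrt{2j+1}$. Differentiating at $0$ and applying Cauchy–Schwarz gives
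$$\Lambda^2w_1^2\le\mathbb E\,p(\lambda)^2\cdot\sum_{j=1}^L(2j+1)j^2(j+1)^2.$$
The sum telescopes to $L^2(L+1)^2(L+2)^2/3$, which is at most $L^6/2$ for $L\ge22$. The lemma follows because $\mathbb E\,p^2\le2\,\mathbb E\,\phi^2+2\Lambda^24^{-L}$. ∎

### 4.3 The Interpolation

For $t\in[0,1]$, let $\Pi_t$ be a random list consisting of

- $\mathrm{Poi}((1-t)M)$ heavy sources,
- $\mathrm{Poi}(2tM)$ half sources, and
- $\mathrm{Poi}(tbm)$ light sources.

Locations are drawn from $P$, rates are uniform on $[0,\Lambda]$, and all choices are independent.

For a fixed list $\Pi$ and $s\in[0,1]$, form a multiset $S$ from the emissions of $\Pi$ and $\mathrm{Poi}((1-s)m)$ fresh draws from $P$. Let $f_{s,\Pi}$ be the ratio of the law of $\bar{\mathcal A}(S)$. This law averages over the emissions, the fresh draws and the coins of $\bar{\mathcal A}$, with $\Pi$ held fixed. Define
$$V(t)=\mathbb E\,\Psi(f_{t,\Pi_t}).$$

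**Lemma 4.4.** *We have $V(0)\le\mathrm{err}+5\gamma/2$ and $\mathbb E\,d_{\rm tv}(\hat P,G)\le V(1)+\gamma$.*

*Proof.* The list $\Pi_0$ contains only heavy sources $(z_j,\lambda_j)$. With probability at least $1-\gamma$ there are at most $2M$ of them. This is trivial in Setting I and follows from (1) in Setting II. Fix such a list. Then $\sum_j\lambda_j\le2M\Lambda\le\eta m$.

The multiset $S$ is a Poisson process whose intensity $\nu$ is $mP$ plus an atom of mass $\lambda_j$ at each $z_j$. Its normalization $P'=\nu/\nu(\mathcal X)$ lies in $B_\eta(P)$. By (1), $|S|\ge n$ except with probability $e^{-n/4}\le\gamma$. Conditioned on $|S|\ge n$, the input of $\mathcal A$ has law $(P')^n$. The output law is thus within $\mathrm{err}+\gamma$ of $G$. Adding $\gamma$ for the exceptional lists and $\gamma/2$ from (3) proves the first claim.

At $t=1$ there are no fresh draws and no heavy sources. The sources in Algorithm 1 can be coupled to equal $\Pi_1$ unless $J_1+J_2>N$. By (1), this event has probability at most $e^{-m/3}\le\gamma$. The second claim now follows from (3). ∎

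**Lemma 4.5.** *For all $t\in(0,1)$, we have $V'(t)\le\gamma+10n\delta$.*

*Proof.* **Step 1: the derivative.** Draw $\Pi_t$, $z\sim P$, $\lambda$ uniform on $[0,\Lambda]$, and $y\sim G$ independently. Write $f=f_{t,\Pi_t}$. Let $f^{(k)}$ be the ratio obtained when $k$ more copies of $z$ are added to $S$, so that $f^{(0)}=f$. Set
$$\Delta=f^{(1)}-f,\qquad\Gamma=\sum_k\pi_\lambda(k)\,(f^{(k)}-f).$$
Adding a heavy, half or light source at $z$ (with rate $\lambda$ in the first two cases) changes $f$ to $f+\Gamma$, $f+\Gamma/2$ or $f+\Delta/b$, respectively.

Let $W(s,t)=\mathbb E\,\Psi(f_{s,\Pi_t})$. Ratios lie in a bounded finite-dimensional set and $\Psi$ is smooth, so $W$ is continuously differentiable on $[0,1]^2$ by (2) and dominated convergence. Applying (2) to the number of fresh draws gives $\partial_sf_{s,\Pi_t}=-m\,\mathbb E_z\Delta$ at $s=t$. Applying it to the three numbers of sources gives $\partial_tW$. At $s=t$, with all vectors evaluated at $y$, we obtain
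$$\begin{aligned}
\partial_sW&=-m\,\mathbb E[\Phi'(f)\Delta],\\
\partial_tW&=-M\,\mathbb E[\Phi(f+\Gamma)-\Phi(f)]+2M\,\mathbb E[\Phi(f+\Gamma/2)-\Phi(f)]\\
&\qquad+bm\,\mathbb E[\Phi(f+\Delta/b)-\Phi(f)].
\end{aligned}$$
Define
$$\begin{aligned}
\mathrm{loss}(x,v)&=b\big(\Phi(x+v/b)-\Phi(x)\big)-\Phi'(x)v,\\
\mathrm{gain}(x,v)&=\Phi(x+v)-2\Phi(x+v/2)+\Phi(x).
\end{aligned}$$
Adding the two partial derivatives yields
$$V'(t)=\mathbb E\big[m\cdot\mathrm{loss}(f,\Delta)-M\cdot\mathrm{gain}(f,\Gamma)\big].\tag{4}$$

**Step 2: removing $\delta$.** Clip each coordinate of $f^{(k)}$ to the interval $[e^{-k\epsilon}f,\,e^{k\epsilon}f]$. Write the result as $(1+w_k)f$, with $w_k=0$ wherever $f=0$. Then $w_0=0$ and $|w_k|\le e^{k\epsilon}-1$. The numbers $w_k$ depend on $\Pi_t$, $z$ and $y$, but not on $\lambda$. Define $\phi$ from them as in Lemma 4.3.

Fix $\Pi_t$ and $z$. By Lemma 3.1, clipping from above and clipping from below each move $f^{(k)}$ by at most $ke^{k-1}\delta$ in $\|\cdot\|_1$. Since $\lambda\le1$, it follows that
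$$\|\Delta-w_1f\|_1\le2\delta,\qquad\|\Gamma-\phi(\lambda)f\|_1\le2\delta\sum_k\pi_\lambda(k)\,ke^{k-1}=2\delta\lambda e^{(e-1)\lambda}\le12\lambda\delta.$$
Both $\mathrm{loss}$ and $\mathrm{gain}$ are 1-Lipschitz in $v$, because their $v$-derivatives are differences of two values of $\Phi'$. So replacing $\Delta$ by $w_1f$ and $\Gamma$ by $\phi(\lambda)f$ changes (4) by at most
$$2m\delta+6M\Lambda\delta\le5m\delta=10n\delta.$$

**Step 3: comparing curvatures.** From $e^\epsilon-1\le2\epsilon$, $b\ge1/\Lambda$ and $\epsilon\Lambda\le\gamma/16$, we get
$$|w_1|/b\le\gamma/8,\qquad|\phi(\lambda)|\le e^{\lambda(e^\epsilon-1)}-1\le e^{\gamma/8}-1\le\gamma/4.$$
Let $H=f^2\Phi''(f)$. By Lemma 4.2, $0\le H\le1/\gamma$. By Taylor's theorem and the mean value theorem for second differences, there are points $\xi,\xi'$ within $\gamma f/4$ of $f$ such that
$$\mathrm{loss}(f,w_1f)=\frac{\Phi''(\xi)f^2w_1^2}{2b}\le\frac{2Hw_1^2}b,\qquad\mathrm{gain}(f,\phi f)=\frac{\Phi''(\xi')f^2\phi^2}4\ge\frac{H\phi^2}{16}.$$
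The inequalities use part 2 of Lemma 4.2. As $H$ and the $w_k$ do not depend on $\lambda$, we may average over $\lambda$ first. Lemma 4.3 then gives
$$V'(t)\le10n\delta+\mathbb E\left[H\cdot\left(\Big(\frac{2m}b-\frac{M\Lambda^2}{16L^6}\Big)w_1^2+\frac{M\Lambda^2}{16}4^{-L}\right)\right].$$

In Setting I we have $M=0$ and $|w_1|\le2\epsilon$, so the expectation is at most $8m\epsilon^2/(b\gamma)\le\gamma$.

In Setting II, both $2m/b$ and $M\Lambda^2/(16L^6)$ equal $\eta m\Lambda/(32L^6)$, so the coefficient of $w_1^2$ vanishes. The remaining term is at most $m4^{-L}/\gamma\le\gamma$. ∎

### 4.4 Putting Things Together

*Proof of Theorem 4.1.* Lemmas 4.4 and 4.5 give
$$\mathbb E\,d_{\rm tv}(\hat P,G)\le V(0)+2\gamma+10n\delta\le\mathrm{err}+5\gamma+10n\delta.$$

For the sample complexity, note that $1/\Lambda\le1+16\epsilon/\gamma$. Setting I uses $O(m/\Lambda+m^2\epsilon^2/\gamma^2)=O(n+\epsilon^2n^2/\gamma^2)$ samples. Setting II uses $O(mL^6/(\eta\Lambda))$ samples, which is the second bound.

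It remains to consider the case where $\eta>0$ and Setting II is unavailable. Then $m<6\Lambda\ln(1/\gamma)/\eta$, and so
$$\frac{8m\epsilon^2}{\gamma^2}\le\frac m{\Lambda^2}<\frac{6\ln(1/\gamma)}{\eta\Lambda}.$$
Thus Setting I has $b=O(L/(\eta\Lambda))$ and meets the second bound as well. ∎

*Proof of Theorem 1.1.* Apply Theorem 4.1 with $\gamma=\alpha$ and $G=P\in\mathcal D$. Then $\mathrm{err}\le\alpha$ and $10n\delta\le\alpha$. ∎

*Proof of Theorem 1.2, part 1.* Take $\gamma=\alpha$, $\eta=\alpha/(C+1)$ and $G=P$. Every $P'\in B_\eta(P)$ is within $\eta$ of $P$, so
$$d_{\rm tv}(Q_{\mathcal A,P'},P)\le C(\mathrm{opt}(P)+\eta)+\alpha+\eta=C\cdot\mathrm{opt}(P)+2\alpha.$$
Theorem 4.1 adds at most $6\alpha$ to this error and gives the stated sample complexity. ∎

## 5 From Learners to Samplers

Part 2 of Theorem 1.2 is the case $\gamma=\alpha$ of the following result.

**Theorem 5.1.** *For any learner, Algorithm 2 is an $(\epsilon,\delta)$-DP sampler $\mathcal A$ such that, for every $P$,*
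$$d_{\rm tv}(Q_{\mathcal A,P},P)\le\mathbb E\,d_{\rm tv}(\hat P_1,P)+2\gamma.$$

*Proof.* Order statistics are positively homogeneous, so the output law does not depend on the dominating measure. We may therefore use one that dominates all the distributions under discussion. Since $c_j\le1$, we have $u\ge\gamma$.

**Privacy Analysis.** Fix the learner's coins. Changing one record replaces one density $p_i$ by another density $p_i'$. We mark the resulting quantities with primes. For $j\ge2$, we have $p'_{(j)}\le p_{(j-1)}$ and $c_j\le e^\epsilon c_{j-1}$. Also, $c_1\le\delta$. Therefore
$$q'\le e^\epsilon q+\delta\,p'_{(1)}/T,\qquad\text{where}\quad\int p'_{(1)}\le T.$$

The map $v\mapsto\sum_jc_jv_{(j)}$ is nondecreasing and 1-Lipschitz in each coordinate, so $q-q'\le p_i/T$. Since $u\ge\gamma$ and $\gamma T\ge1/\epsilon$, this gives $u'\le u+1/T\le e^\epsilon u$. The two bounds together prove $(\epsilon,\delta)$-DP.

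**Accuracy Analysis.** Fix the learned distributions and let $p$ be the density of $P$. As $c_j=1$ for $j>s$,
$$\min\{q,p\}\ge\frac{1-\gamma}T\sum_{j>s}\min\{p_{(j)},p\}\ge(1-\gamma)\left(\frac1T\sum_{i=1}^T\min\{p_i,p\}-\frac sT\,p\right).$$
Integrate, using $\int\min\{p_i,p\}=1-d_{\rm tv}(\hat P_i,P)$ and $s/T\le\gamma$. The conditional output law is then within $\frac1T\sum_id_{\rm tv}(\hat P_i,P)+2\gamma$ of $P$. Averaging over the data and the learner's coins completes the proof, by convexity of $d_{\rm tv}$. ∎

## 6 Gaussian Distributions

View a dataset as a matrix $\mathbf X\in\mathbb R^{n\times d}$ with rows $X_i$, and let $\tau=3\sqrt n+\sqrt d$. Let $a(\mathbf X)$ be the Euclidean projection of the all-ones vector $\mathbf 1$ onto the closed convex set
$$K(\mathbf X)=\{a\in[0,1]^n:\ \|\mathrm{diag}(a)\mathbf X\|_{\rm op}\le\tau\}.$$
Our sampler returns $h(\mathbf X)+Z$, where
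$$h(\mathbf X)=\frac1n\sum_ia_i(\mathbf X)^2X_i,\qquad Z\sim\mathsf N(0,(1-1/n)I).$$

**Lemma 6.1.** *If $\mathbf X$ and $\mathbf X'$ differ in at most $k$ rows, then $\|h(\mathbf X)-h(\mathbf X')\|_2\le6\tau\sqrt k/n$.*

*Proof.* Let $J$ be the set of differing rows, and let $\mathbf X^0$ be either matrix with those rows set to zero. Put $a=a(\mathbf X)$ and $v=a(\mathbf X^0)$.

Setting the coordinates of $v$ in $J$ to zero gives a point of $K(\mathbf X)$. Hence $\|\mathbf 1-a\|_2^2\le\|\mathbf 1-v\|_2^2+k$. Also $a\in K(\mathbf X^0)$, so the Pythagorean inequality for projections gives
$$\|a-v\|_2^2\le\|\mathbf 1-a\|_2^2-\|\mathbf 1-v\|_2^2\le k.$$
Now
$$n\big(h(\mathbf X)-h(\mathbf X^0)\big)=\sum_{i\in J}a_i\cdot a_iX_i+\sum_i(a_i-v_i)\,a_iX_i^0+\sum_i(a_i-v_i)\,v_iX_i^0.$$
By the spectral constraints, each of the three sums has norm at most $\tau\sqrt k$. The same argument applies to $\mathbf X'$, and the triangle inequality finishes the proof. ∎

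*Proof of Theorem 1.3.* For the upper bound, take $n=\lceil C_\alpha(\sqrt d\log(1/\delta)/\epsilon+\eta d)\rceil$, where $C_\alpha$ is a sufficiently large constant.

**Privacy Analysis.** By Lemma 6.1, $h$ has $\ell_2$-sensitivity at most $18/\sqrt n+6\sqrt d/n$. The noise has variance at least $1/2$ in each coordinate. The Gaussian mechanism [10, Appendix A] is $(\epsilon,\delta)$-DP when the standard deviation exceeds the sensitivity times $\sqrt{2\ln(1.25/\delta)}/\epsilon$. Our choice of $n$ ensures this, because $1/\epsilon^2\le\sqrt d/\epsilon$.

**Accuracy Analysis.** Couple the contaminated dataset $\mathbf X'$ with $\mathbf X\sim\mathsf N(\mu,I)^n$ so that they differ in at most $k$ rows, where $k\sim\mathrm{Bin}(n,\eta)$.

A standard Gaussian $n\times d$ matrix has operator norm above $\sqrt n+\sqrt d+r$ with probability at most $e^{-r^2/2}$ [6]. Since $\|\mu\|_2\le1$, we get $\|\mathbf X\|_{\rm op}\le\tau$ except with probability $e^{-n/2}\le\alpha/2$. When this bound holds, $h(\mathbf X)$ is the empirical mean $\bar X$.

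Unconditionally, $\bar X+Z\sim\mathsf N(\mu,I)$. Shifting $Z$ by a vector $v$ changes its law by at most $\|v\|_2$ in total variation. By Lemma 6.1 and convexity, the error of the sampler is at most
$$\frac\alpha2+\frac{6\tau\,\mathbb E\sqrt k}n\le\frac\alpha2+18\sqrt\eta+6\sqrt{\frac{\eta d}n}\le\alpha.$$

**Lower Bound.** We may assume that $d$ is large and that $n\le d$, since $\sqrt d/\epsilon+\eta d\le2d$. A sampler can ignore extra records, so we may also assume $n\ge4\ln(1/\alpha)$. Then $\delta\le\alpha/(10n)$, and Theorem 1.1 applies.

For small constant $\alpha$, a $7\alpha$-accurate learner for $\mathcal D_1$ needs $\Omega(d)$ samples, by Fano's inequality on a packing of the unit ball. Hence $n+\epsilon^2n^2=\Omega(d)$ and $n\log^6d=\Omega(\eta d)$. As $\epsilon\ge d^{-1/2}$, the first relation gives $n=\Omega(\sqrt d/\epsilon)$. ∎

## 7 Discussion and Open Questions

At constant accuracy and privacy, and up to logarithmic factors, the cost of private sampling always lies between the square root of the cost of learning and the cost of learning. In the agnostic setting, every class is at the upper end of this range.

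Several finer questions remain. Our equivalence loses polynomial factors in $1/\alpha$ and $1/\epsilon$. The dependence on $\epsilon$ does vary with the class: under small constant contamination, $\mathcal D_1$ costs about $d+\sqrt d/\epsilon$, whereas distributions on $d$ points cost $d/\epsilon$ [18]. It would be interesting to find the property of a class that governs this dependence. We have not optimized the factor $\log^6n$, which comes from Lemma 4.3, and we do not know whether a logarithmic loss is necessary. Finally, in the exact model, we do not know where Gaussian mixtures and Ising models lie between the two extremes.
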